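\documentclass[reqno]{amsart}

\title{An elementary proof of the enumeration of equiangular lines with common angle $\arccos(1/3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
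\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\keywords{Equiangular lines, Seidel matrices, Reflections}
\subjclass[2020]{05C50}

\begin{abstract}
	In 2023, Yoshino showed that the sets of equiangular lines with common angle $\arccos(1/3)$ in dimension $7$ correspond, with one exception, to the orbits of a Weyl group on the subsets of $28$ lines.
	This explains a near symmetry found by Sz\"oll\H{o}si and \"Osterg\aa rd in a computer enumeration.
	Yoshino also listed the sets that span more than $7$ dimensions.
	The proofs depend on the classification of root lattices and on Oshima's classification of their embeddings into $\sE_8$.
	We give short proofs of both theorems that use neither classification.
	They rest on one observation, which describes all the lines in coordinates attached to two of them.
\end{abstract}

\maketitle

\section{Introduction}
	Lines through the origin of a Euclidean space are called \emph{equiangular} when all pairs of them make one common angle.
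	Their study goes back to Haantjes~\cite{Haantjes} in 1948 and to van Lint and Seidel~\cite{LintSeidel} in 1966.
	In 1973, Lemmens and Seidel~\cite{LemmensSeidel} found, in every dimension, the largest number of such lines with angle $\arccos(1/3)$.
	In 2021, Cao~et~al.~\cite{CKMY} related this angle to root lattices by means of switching roots, and determined the maximal sets.

	We are concerned with all sets having this angle.
	From now on, an \emph{equiangular set} is a finite, possibly empty, set of equiangular lines with common angle $\arccos(1/3)$, and its \emph{rank} is the dimension of its span.
	Two equiangular sets are \emph{equivalent} if a linear isometry between their spans carries one onto the other.
	Let $s(n)$ count the equivalence classes of equiangular sets of $n$ lines, $t(n)$ those of rank less than $n$, and $\omega(n)$ those of rank at most $7$.
	In 2018, Sz\"oll\H{o}si and \"Osterg\aa rd~\cite{SO} computed Table~\ref{table:omega} and pointed out its near symmetry.
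	\begin{table}[hbtp]
		\centering
		\caption{The values of $\omega(n)$ and $\omega(28-n)$}\label{table:omega}
		\begin{tabular}{|c|ccccccccccccccc|}
			\hline
			$n$ & 0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
			\hline\hline
			$\omega(n)$ & 1&1&1&2&3&5&9&16&23&37&54&70&90&101&103\\
			\hline
			$\omega(28-n)$ & 1&1&1&2&3&5&10&16&23&37&54&70&90&101&103\\
			\hline
		\end{tabular}
	\end{table}

	In 2023, Yoshino~\cite{Yoshino} proved two structure theorems.
	The first, Theorem~\ref{thm:first} below, lists the equiangular sets of rank greater than $7$.
	The second, Theorem~\ref{thm:second} below, describes those of rank at most $7$ as orbits of subsets of $28$ lines.
	They have the following consequences.
	\begin{corollary}[{\cite[Corollary~1.1]{Yoshino}}]\label{cor:first}
		We have $s(n)=\omega(n)$ for $n\le 7$, and $\omega(n)=0$ for $n\ge 29$. For $n\ge 8$,
		\[
			s(n)=t(n)+2=\omega(n)+\min\{n-6,\ \lfloor n/2\rfloor+1\}.
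		\]
	\end{corollary}
	\begin{corollary}[{\cite[Corollary~1.2]{Yoshino}}]\label{cor:second}
		For $0\le n\le 14$, the difference $\omega(28-n)-\omega(n)$ is $1$ if $n=6$, and $0$ otherwise.
	\end{corollary}
	The proof in~\cite{Yoshino} attaches a root lattice to each equiangular set and invokes the classification of root lattices.
	It then takes from Oshima~\cite{Oshima} the number of embeddings of each lattice into $\sE_8$ up to the Weyl group, and treats the types $A_7$ and $D_8$ separately.
	In 2026, Gossett~et~al.~\cite[Section~5.1]{GJTW} recovered the enumeration by a computer search based on forbidden subgraphs.

	Here we prove both theorems directly, with no classification theorem and no computer.
	Lemma~\ref{lem:frame} attaches orthogonal coordinates to a pair of lines.
	In these coordinates we show that an equiangular set either belongs to one explicit family or embeds in the $28$ lines.
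	We then match two embeddings one vector at a time by reflections, and the same lemma shows what happens when this process stops.

	Several of the ideas are classical.
	Sorting vectors by their projections is the pillar method of~\cite{LemmensSeidel}, and our closure operation is modelled on the star closure of Cameron~et~al.~\cite{CGSS}.
	For the $28$ lines, the twelve lines singled out by Lemma~\ref{lem:frame} form a Steiner complex in the language of bitangents.
	The passage between roots and lines is that of~\cite{CKMY}, where Lemma~\ref{lem:embed} is also implicit, as a consequence of the classification of root lattices.
	Matching vectors by successive reflections is the usual proof of Witt's extension theorem.
	That it always succeeds for five vectors corresponds to the $5$-transitivity of the Gosset graph, noted by Cameron~\cite{Cameron}.
	The orbits in Lemma~\ref{lem:clique} are known as well; see Winter and van Luijk~\cite{WL}, who also prove extension theorems for several families of sets of roots of $\sE_8$, partly by computer.
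	None of these results is assumed below.

	Section~\ref{sec:notations} fixes terminology, and Section~\ref{sec:frames} introduces the coordinates and the $28$ lines.
	Section~\ref{sec:first} proves Theorem~\ref{thm:first} and Corollary~\ref{cor:first}.
	Section~\ref{sec:isometries} studies isometries between subsets of the $28$ lines, and Section~\ref{sec:second} deduces Theorem~\ref{thm:second} and Corollary~\ref{cor:second}.

\section{Notations}\label{sec:notations}
	The \emph{norm} of a vector $\bx$ is $(\bx,\bx)$.
	We write $s_\bx$ for the reflection in $\bx^\perp$, and $\langle X\rangle$ for the set of integral linear combinations of a set $X$ of vectors.

	\begin{definition}
		A \emph{system} is a finite set of vectors of norm $3$ whose inner products are all odd integers.
		It is a \emph{clique} if any two distinct members have inner product $1$.
		An \emph{obtuse triple} is a system of three vectors with pairwise inner products $-1$.
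	\end{definition}
	Non-proportional members of a system $X$ have inner product $\pm1$.
	Hence the equiangular sets are exactly the sets $\ell(X):=\{\R\bx:\bx\in X\}$, where $X$ is a system.
	If one vector of norm $3$ is chosen on each line, the Gram matrix is $3I-S$ for a \emph{Seidel matrix} $S$, that is, a symmetric matrix with $0$ on the diagonal and $\pm1$ elsewhere.
	Its \emph{switching class} $[S]$ consists of its conjugates by signed permutation matrices.
	Thus equivalence classes of equiangular sets of rank $d$ are the same as switching classes $[S]$ with $3I-S$ positive semidefinite of rank $d$.
	For a graph $G$, the Seidel matrix $S(G)$ has entry $-1$ exactly at the edges.

	\begin{lemma}\label{lem:obtuse}
		For an equiangular set $U$, exactly one of the following holds: $U=\ell(X)$ for a clique $X$, or three lines of $U$ are spanned by an obtuse triple.
	\end{lemma}
	\begin{proof}
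		Choose vectors of norm $3$ on the lines so that the first, $\bx$, has inner product $1$ with the others.
		If they are not a clique, then $(\bu,\bv)=-1$ for two of the others, and $-\bx,\bu,\bv$ is obtuse.
		The alternatives exclude each other because changing signs does not affect the product of the three inner products of a triple.
	\end{proof}

	Call a system $X$ \emph{closed} if it contains every vector of norm $3$ in $\langle X\rangle$.
	For members $\bx_i$ of any system $X$ and integers $\alpha_i,\beta_i$, we have
	\begin{equation}\label{eq:parity}
		\Bigl(\sum\alpha_i\bx_i,\sum\beta_i\bx_i\Bigr)\equiv\Bigl(\sum\alpha_i\Bigr)\Bigl(\sum\beta_i\Bigr)\pmod 2 .
	\end{equation}
	So the vectors of norm $3$ in $\langle X\rangle$ have odd coefficient sums, and therefore odd inner products.
	They form a closed system containing $X$.

\section{Frames}\label{sec:frames}
\subsection{The frame of two vectors}
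	\begin{definition}
		A \emph{frame} $(\bc;\bff_1,\ldots,\bff_k)$ is an orthogonal family in which $\bc$ has norm $1$ and each $\bff_i$ has norm $2$.
		For integers $p\ge q\ge0$, take a frame with $k\ge p$ and put
		\[
			U_{p,q}:=\ell(\{\bc+\bff_1,\ldots,\bc+\bff_p,\ \bc-\bff_1,\ldots,\bc-\bff_q\}).
		\]
	\end{definition}
	Any set of lines of the form $\R(\bc\pm\bff_i)$ is equivalent to some $U_{p,q}$.
	The rank of $U_{p,q}$ is $p$ if $q=0$, and $p+1$ otherwise.
	Its switching class is $[S(D_{p,q})]$, where $D_{p,q}$ is the complete graph $K_{p+q}$ with $q$ disjoint edges deleted.
	In particular, $U_{n,0}$ is spanned by a clique and corresponds to $[S(K_n)]$.

	The next lemma underlies both main results.
	\begin{lemma}\label{lem:frame}
		Let $X$ be a closed system, and let $\bu,\bv\in X$ satisfy $(\bu,\bv)=-1$.
		There is a frame $(\bc;\bff_1,\ldots,\bff_k)$ with $\bu=\bc+\bff_k$ and $\bv=\bc-\bff_k$ such that $X$ contains the $4k$ vectors $\pm\bc\pm\bff_i$, and every other $\bx\in X$ satisfies
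		\[
			(\bx,\bc)=0\quad\text{and}\quad(\bx,\bff_i)=\pm1\quad(i=1,\ldots,k).
		\]
	\end{lemma}
	\begin{proof}
		The vector $\bc:=(\bu+\bv)/2$ has norm $1$.
		For $\bx\in X$, the number $(\bx,\bc)$ is an integer of absolute value at most $\sqrt3$.
		If it is $1$, as it is for $\bu$ and $\bv$, then $\bx=\bc+\bff$ with $\bff$ of norm $2$ and orthogonal to $\bc$.
		In that case $\bc-\bff=\bu+\bv-\bx$ lies in $X$ too.
		For two such vectors $\bx=\bc+\bff$ and $\bx'=\bc+\bff'$, the number $(\bff,\bff')=(\bx,\bx')-1$ is even, so $\bff'=\pm\bff$ or $(\bff,\bff')=0$.
		As $X=-X$, the members of $X$ not orthogonal to $\bc$ are therefore the vectors $\pm\bc\pm\bff_i$ for a frame.
		If $(\bx,\bc)=0$, then $(\bx,\bff_i)=(\bx,\bc+\bff_i)=\pm1$.
	\end{proof}
	We call this the \emph{frame of $\bu$ and $\bv$} in $X$.

\subsection{The $28$ lines}
	Let $\be_1,\ldots,\be_8$ be the standard basis of $\R^8$.
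	The \emph{roots}, or vectors of norm $2$, of the lattice $\sE_8$ are the vectors $\pm\be_i\pm\be_j$ with $i\neq j$ and the vectors $\frac12\sum\pm\be_i$ with an even number of minus signs.
	Their reflections generate the Weyl group $W(\sE_8)$.
	Fix a root $\br$, let $W:=W(\sE_8)_\br$ be its stabilizer, and let $N_\br$ be the set of roots $\bu$ with $(\bu,\br)=1$.
	Define
	\[
		\pi(\bu):=\sqrt2\,(\bu-\br/2)\quad(\bu\in N_\br),\qquad \Gamma:=\pi(N_\br)\subset\br^\perp .
	\]
	The map $\pi$ commutes with $W$, and
	\begin{equation}\label{eq:pi}
		(\pi(\bu),\pi(\bv))=2(\bu,\bv)-1,\qquad \pi(\br-\bu)=-\pi(\bu).
	\end{equation}
	Hence $\Gamma$ is a system.
	Since $W(\sE_8)$ is transitive on the roots~\cite[Section~10.4, Lemma~C]{Humphreys}, we may take $\br=\be_7+\be_8$.
	In terms of the frame given by $\ba:=(\be_7-\be_8)/\sqrt2$ and $\bb_i:=\sqrt2\,\be_i$ for $i\le6$, we then have
	\begin{equation}\label{eq:Gamma}
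		\Gamma=\{\pm\ba\pm\bb_i:1\le i\le6\}\cup\Bigl\{\tfrac12\sum_{i=1}^6\varepsilon_i\bb_i:\varepsilon_i=\pm1,\ \prod_{i=1}^6\varepsilon_i=1\Bigr\}.
	\end{equation}
	So $\ell(\Gamma)$ consists of $12+16=28$ lines and has rank $7$.
	Put $\bg:=\frac12(\bb_1+\cdots+\bb_6)\in\Gamma$.

	\begin{lemma}\label{lem:Gamma}
		The system $\Gamma$ is closed, and the following hold for $\bu,\bv\in\Gamma$.
		\begin{enumerate}
			\item If $(\bu,\bv)=1$, then $s_{\bu-\bv}\in W$.\label{Gamma:1}
			\item If $(\bu,\bv)=-1$, then the frame of $\bu$ and $\bv$ in $\Gamma$ has $k=6$, and $W$ contains $s_{\bff_i}s_{\bff_j}$ for all $i\ne j$.\label{Gamma:2}
			\item Some element of $W$ acts on $\br^\perp$ as $-1$.\label{Gamma:3}
		\end{enumerate}
	\end{lemma}
	\begin{proof}
		Let $\bx=\sum\alpha_i\pi(\bu_i)\in\langle\Gamma\rangle$ have norm $3$.
		By~\eqref{eq:parity}, $\sum\alpha_i=2m+1$ for an integer $m$.
		The vector $\bx/\sqrt2+\br/2=\sum\alpha_i\bu_i-m\br$ lies in $\sE_8$, has norm $2$, and has inner product $1$ with $\br$.
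		Thus $\bx\in\Gamma$, and $\Gamma$ is closed.

		In~\ref{Gamma:1}, the vector $(\bu-\bv)/\sqrt2$ is a root orthogonal to $\br$.

		For~\ref{Gamma:2}, let $\by=\alpha\ba+\sum\beta_i\bb_i$ be any vector of $\br^\perp$.
		On summing over~\eqref{eq:Gamma} the mixed terms cancel, so
		\[
			\sum_{\bx\in\Gamma}(\bx,\by)^2=24\alpha^2+16\sum\beta_i^2+32\sum\beta_i^2=24(\by,\by).
		\]
		For $\by=\bc$ this reads $4k=24$.
		Applying~\ref{Gamma:1} to $\bc+\bff_i$ and $\bc\pm\bff_j$ gives $s_{\bff_i}s_{\bff_j}=s_{\bff_i-\bff_j}s_{\bff_i+\bff_j}\in W$.

		For~\ref{Gamma:3}, take any such frame.
		Applying~\ref{Gamma:1} to $\pm\bc+\bff_1$ gives $s_\bc\in W$, whence $s_\bc s_{\bff_1}\cdots s_{\bff_6}\in W$.
	\end{proof}

\section{Proof of the first main result}\label{sec:first}
	\begin{lemma}\label{lem:embed}
		Every equiangular set is equivalent to some $U_{p,q}$ or to a subset of $\ell(\Gamma)$.
		Every equiangular set of rank at most $7$ is equivalent to a subset of $\ell(\Gamma)$.
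	\end{lemma}
	\begin{proof}
		The second assertion follows from the first.
		Indeed, if $U_{p,q}$ has rank at most $7$, then either $p\le6$ and~\eqref{eq:Gamma} applies, or $(p,q)=(7,0)$ and we use the clique $\{\ba+\bb_1,\ldots,\ba+\bb_6,\bg\}$.

		The first assertion passes to subsets, so we need only treat $\ell(X)$ for a closed system $X$.
		By Lemma~\ref{lem:obtuse}, we may assume that $X$ contains an obtuse triple $\bt_1,\bt_2,\bt_3$.
		Then $\bt_4:=-\bt_1-\bt_2-\bt_3$ lies in $X$, and $(\bt_i,\bt_j)=-1$ for all $i\ne j$.
		If $X=\{\pm\bt_1,\ldots,\pm\bt_4\}$, then $\ell(X)$ is equivalent to $U_{2,2}$.
		Otherwise take a further vector $\bt_5\in X$.
		Its inner products with $\bt_1,\ldots,\bt_4$ are $\pm1$ and add up to $0$, so after renumbering $(\bt_5,\bt_1)=(\bt_5,\bt_2)=1$.
		Let $(\bc;\bff_1,\ldots,\bff_k)$ be the frame of $\bt_1$ and $\bt_2$ in $X$.
		The five vectors $\bt_1,\bt_2,-\bt_3,-\bt_4,\bt_5$ have inner product $1$ with $\bc$, and hence $k\ge3$.

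		If no member of $X$ is orthogonal to $\bc$, then $\ell(X)=U_{k,k}$.
		Otherwise choose such a member $\bh$, and change the signs of the $\bff_i$ so that $(\bh,\bff_i)=1$ for all $i$.
		Bessel's inequality gives $k/2\le3$.
		Therefore
		\[
			\bc\pm\bff_i\mapsto\ba\pm\bb_i\quad(1\le i\le k),\qquad \bh\mapsto\bg
		\]
		is defined and preserves inner products.
		It extends to an isometric embedding of $M:=\langle\bc\pm\bff_1,\ldots,\bc\pm\bff_k,\bh\rangle$ into $\langle\Gamma\rangle$.
		As $\Gamma$ is closed, it remains to show that $X\subset M$.

		Suppose that $\bx\in X\setminus M$, so that $(\bx,\bc)=0$.
		Write $\sigma(\bx):=((\bx,\bff_i))_{i=1}^k\in\{\pm1\}^k$.
		We claim that $\sigma(\bx)=\pm\sigma(\by)$ for every $\by\in X\cap M$ orthogonal to $\bc$.
		Changing the sign of $\by$, we may assume that $(\bx,\by)=1$.
		If $(\by,\bff_i)=\varepsilon$ and $(\bx,\bff_i)=-\varepsilon$ for some $i$, then
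		\[
			(\bx-\by)+(\bc+\varepsilon\bff_i)
		\]
		has norm $4+3-4=3$, and so lies in $X$.
		Its inner product with $\bc$ is $1$, so it is some $\bc\pm\bff_j$.
		This forces $\bx\in M$, and the claim follows.

		Now apply the claim to $\bh$ and to $\bh-(\bc+\bff_1)+(\bc-\bff_2)=\bh-\bff_1-\bff_2$, which also has norm $3$.
		Their sign vectors are $(1,1,1,\ldots,1)$ and $(-1,-1,1,\ldots,1)$.
		These are not proportional because $k\ge3$, a contradiction.
	\end{proof}

	The following is~\cite[Theorem~6.1]{Yoshino}, where it is written in terms of the classes $[S(D_{p,q})]$ and the parameter $m=p+2$.
	\begin{theorem}\label{thm:first}
		An equiangular set of $n\le7$ lines has rank at most $7$.
		For $n\ge8$, the sets
		\[
			U_{p,n-p}\qquad(\max\{7,\lceil n/2\rceil\}\le p\le n)
		\]
		represent, without repetition, all classes of equiangular sets of $n$ lines with rank greater than $7$.
		Such a set has rank less than $n$ if and only if $p\le n-2$.
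	\end{theorem}
	\begin{proof}
		The first assertion is trivial.
		By Lemma~\ref{lem:embed}, a set of $n$ lines with rank greater than $7$ is equivalent to $U_{p,n-p}$ for some $p$ with $n/2\le p\le n$.
		The rank of this set is $p+1$ if $p<n$, and $n$ if $p=n$.
		This gives the range of $p$ and the last assertion.
		It also separates all the listed sets except $U_{n,0}$ and $U_{n-1,1}$.
		These two are inequivalent by Lemma~\ref{lem:obtuse}, since $\bc+\bff_1,\ \bc-\bff_1,\ -\bc-\bff_2$ is an obtuse triple.
	\end{proof}

	\begin{proof}[Proof of Corollary~\ref{cor:first}]
		The case $n\le 7$ is clear, and Lemma~\ref{lem:embed} gives $\omega(n)=0$ for $n\ge29$.
		For $n\ge8$, the list in Theorem~\ref{thm:first} has $\min\{n-6,\lfloor n/2\rfloor+1\}$ members, of which exactly two have rank $n$.
	\end{proof}

\section{Isometries}\label{sec:isometries}
	We now ask when equivalent subsets of $\ell(\Gamma)$ lie in the same $W$-orbit.
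	The next lemma describes the only obstacle to matching one more vector while keeping the earlier ones fixed.

	\begin{lemma}\label{lem:step}
		Let $Y\subset\Gamma$, and let $\bu,\bv\in\Gamma$ satisfy $(\bu,\by)=(\bv,\by)$ for all $\by\in Y$.
		Suppose that no element of $W$ fixes $Y$ pointwise and sends $\bv$ to $\bu$.
		Then $(\bu,\bv)=-1$.
		Moreover, in the frame of $\bu$ and $\bv$ in $\Gamma$, every member of $Y$ has the form $\pm\bc\pm\bff_i$ with $i\le5$, and every index $i\le5$ occurs.
		In particular, $|Y|\ge5$.
	\end{lemma}
	\begin{proof}
		We use Lemma~\ref{lem:Gamma}.
		Clearly $\bu\ne\bv$.
		If $\bu=-\bv$, then $Y$ is empty because inner products in $\Gamma$ are nonzero, and $-1$ sends $\bv$ to $\bu$.
		If $(\bu,\bv)=1$, then $s_{\bu-\bv}$ fixes $Y$ pointwise and sends $\bv$ to $\bu$.
		Hence $(\bu,\bv)=-1$.
		Each member of $Y$ is orthogonal to $\bu-\bv=2\bff_6$, so it has the stated form by Lemma~\ref{lem:frame}.
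		If an index $i\le5$ did not occur, then $s_{\bff_i}s_{\bff_6}$ would fix $Y$ pointwise and send $\bv$ to $\bu$.
	\end{proof}

	We apply this to the two alternatives of Lemma~\ref{lem:obtuse} in turn.

	\begin{lemma}\label{lem:nonclique}
		Let $U$ and $U'$ be equivalent subsets of $\ell(\Gamma)$.
		If $U$ is not spanned by a clique, then $U'=wU$ for some $w\in W$.
	\end{lemma}
	\begin{proof}
		Choose vectors $\bx_1,\ldots,\bx_n$ and $\bx'_1,\ldots,\bx'_n$ in $\Gamma$, one on each line of $U$ and of $U'$ respectively, with the same Gram matrix and with $\bx_1,\bx_2,\bx_3$ obtuse.
		Move $U'$ and its vectors by an element of $W$ so that $\bx_i=\bx'_i$ for all $i\le m$, with $m$ as large as possible.
		If $m=n$, we are done.
		Otherwise Lemma~\ref{lem:step} applies to $Y=\{\bx_1,\ldots,\bx_m\}$, $\bu=\bx_{m+1}$ and $\bv=\bx'_{m+1}$.

		Since $m\ge5$, the set $Y$ contains an obtuse triple, so $\ell(Y)$ is not spanned by a clique.
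		Hence some index, say $1$, occurs twice in $Y$; that is, both lines $\R(\bc\pm\bff_1)$ belong to $\ell(Y)$.
		It follows that $Y$ has the same span as $\bc,\bff_1,\ldots,\bff_5$.
		The linear isometry $\bx_i\mapsto\bx'_i$ fixes this span pointwise and sends $\bc+\bff_6$ to $\bc-\bff_6$, so it is $s_{\bff_6}$.

		For every $i$, the number $(\bx_i,\bx'_i)=3-(\bx_i,\bff_6)^2$ is odd, and so $(\bx_i,\bff_6)\ne\pm1$.
		By Lemma~\ref{lem:frame}, all lines of $U$ have the form $\R(\bc\pm\bff_j)$.
		As $U$ contains both lines with $j=1$, we have $s_{\bff_1}U=U$.
		Therefore $U'=s_{\bff_6}U=s_{\bff_6}s_{\bff_1}U$, and $s_{\bff_6}s_{\bff_1}\in W$.
	\end{proof}

	\begin{lemma}\label{lem:clique}
		For $n\le7$, the $n$-subsets of $\ell(\Gamma)$ spanned by cliques form two $W$-orbits if $n=6$, and one otherwise.
	\end{lemma}
	\begin{proof}
		By Lemma~\ref{lem:step}, the first $\min\{n,5\}$ vectors of a clique can be moved successively to $\ba+\bb_1,\ba+\bb_2,\ldots$ by elements of $W$.
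		This settles $n\le5$.
		For $n\ge6$, we may assume that the clique contains $Y:=\{\ba+\bb_1,\ldots,\ba+\bb_5\}$.
		By~\eqref{eq:Gamma}, exactly three members of $\Gamma$ have inner product $1$ with all of $Y$, namely
		\[
			\bg,\qquad\ba+\bb_6,\qquad\ba-\bb_6 .
		\]
		The first two have inner product $1$ with each other and $-1$ with the third.
		Thus $Y$ lies in just one clique of size $7$, and in three of size $6$.
		The cliques $Y\cup\{\bg\}$ and $Y\cup\{\ba+\bb_6\}$ are exchanged by the reflection of Lemma~\ref{lem:Gamma}~\ref{Gamma:1}.
		They are not maximal cliques of $\Gamma$, whereas $Y\cup\{\ba-\bb_6\}$ is.
		A clique is determined by its lines up to an overall sign, which does not affect maximality.
		Hence there are exactly two orbits for $n=6$.
	\end{proof}

\section{Proof of the second main result}\label{sec:second}
	\begin{definition}
		For $n\ge0$, let $\phi^{(n)}$ be the map from the $W$-orbits of $n$-subsets of $\ell(\Gamma)$ to the equivalence classes of equiangular sets of $n$ lines with rank at most $7$ that sends the orbit of $U$ to the class of $U$.
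	\end{definition}
	This is the map of~\cite[Definition~8.1]{Yoshino}.
	Indeed, by~\eqref{eq:pi}, $\pi$ identifies the pairs $\{\bu,\br-\bu\}\subset N_\br$ with the lines of $\ell(\Gamma)$, compatibly with $W$.
	If roots $\bu_1,\ldots,\bu_n\in N_\br$ have Gram matrix $A(G)+2I$, where $A(G)$ is the adjacency matrix of a graph $G$, then their images under $\pi$ have Gram matrix $3I-S(G)$.
	So the following is~\cite[Theorem~8.4]{Yoshino}.

	\begin{theorem}\label{thm:second}
		The map $\phi^{(n)}$ is a bijection for every $n\ne6$.
		Under $\phi^{(6)}$, the class $[S(K_6)]$ has exactly two preimages, and every other class has exactly one.
	\end{theorem}
	\begin{proof}
		Every class has a preimage by Lemma~\ref{lem:embed}.
		For a class other than $[S(K_n)]$, the preimage is unique by Lemma~\ref{lem:nonclique}.
		The class $[S(K_n)]$ has rank $n$, so it occurs only for $n\le7$, and Lemma~\ref{lem:clique} counts its preimages.
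	\end{proof}

	As in~\cite{Yoshino}, the near symmetry now comes from taking complements.
	\begin{proof}[Proof of Corollary~\ref{cor:second}]
		Let $o(n)$ be the number of $W$-orbits of $n$-subsets of $\ell(\Gamma)$.
		Complementation in $\ell(\Gamma)$ gives $o(n)=o(28-n)$.
		By Theorem~\ref{thm:second}, $\omega(6)=o(6)-1$, and $\omega(n)=o(n)$ for all other $n$.
	\end{proof}

\end{document}
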